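\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\textbf{A Short Proof of the Censorship Reversal\\ under Wishful Thinking}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Augias and Barreto found that a sender who does not know which outcome a wishful receiver hopes for moves from upper-censorship to lower-censorship as the receiver's bias grows. We give a short, self-contained proof, which locates the endpoint of one chord of the sender's payoff instead of determining the shape of that payoff. The whole theorem holds for strictly log-concave type densities, the assumption used in the original proof. It also holds for merely log-concave ones, except that the claim about weak bias can fail when the density starts with a long plateau. We find the critical length of this plateau.
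\end{abstract}

\section{Introduction}

People who hope for an outcome tend to think it more likely than the evidence warrants. Whoever supplies the evidence must allow for this, even if she does not know what her audience hopes for. \citet{AB} study this problem with two states and two actions. Their Theorem~1 says that a sender facing a nearly Bayesian receiver makes bad news conclusive (\emph{upper-censorship}). If the receiver is very wishful and may hope for either state, she makes good news conclusive instead (\emph{lower-censorship}).

This paper gives a shorter proof of that theorem. The original proof, the only one we know of, aims to show that the sender's payoff $V$ is S-shaped (convex, then concave) in the posterior when the bias is weak, and inverse-S-shaped when it is strong. It inverts the receiver's belief cutoffs in closed form, solves a quartic equation, and computes limits of second derivatives and of their ratios. It then applies a theorem of \citet{KMZ}.

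With two states, much less is needed. Lower-censorship is optimal as soon as $V$ is concave to the left of the flattest chord ending at posterior $1$. For a very wishful receiver, we show that $V$ is concave on $[0,1/4]$ and that this chord starts below $1/4$. The curvature of $V$ elsewhere plays no role. For a weak bias, the mirror-image test applies by continuity from the Bayesian case. All the information about curvature that we use comes from a two-line computation in the receiver's type.

Our Theorem~\ref{thm:main} also settles a discrepancy in the original. The result is stated there for log-concave densities, but argued for strictly log-concave ones. Its claim about weak bias is in fact false for the uniform density. We prove that claim under a condition much weaker than strict log-concavity, and Proposition~\ref{prop:sharp} shows that the bound in this condition cannot be improved. The other claims need no extra condition.

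\paragraph{Related literature.}

The model and the theorem are due to \citet{AB}. So are the sign computation that handles the case of a known motive, and the idea of studying the belief cutoffs as the bias tends to zero and to infinity. They also use a logistic differential equation for the cutoff, though in the bias parameter and for a different result. The receiver's updating rule comes from \citet{CL}. That paper and \citet{RSS} show that he acts as a Bayesian with exponentiated payoffs. We reprove everything we use from these sources.

Our chord test is an elementary instance of concavification \citep{AM,KG}, which \citet{CZ} extend to a class of non-Bayesian receivers. \citet{KMZ} show that an S-shape characterizes the optimality of upper-censorship for all priors on an interval of states. With two states, \citet{GM} derive the two kinds of censorship from a single-peaked or single-dipped $V'$. \citet{FHTW} exploit an S-shape to study receivers who follow a logit rule. These papers work with the global shape of $V$. Our simplification comes from showing that, for a wishful receiver, the chord can be located without knowing that shape.

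\section{Model}

\subsection{Setting}

\paragraph{States, actions and payoffs.}

The state is $\omega\in\{0,1\}$. We identify a belief with the probability it gives to $\omega=1$, and write $\mu_0\in(0,1)$ for the common prior. A receiver (he) chooses $a\in\{0,1\}$. The sender (she) gets $a$, and the receiver gets
\[
u(a,\omega)=a(\omega-\theta)+\gamma\theta(1-\omega).
\]
Only the receiver knows his type $(\gamma,\theta)\in\{0,1\}\times[0,1]$. Its two coordinates are independent, $\gamma=1$ has probability $p$, and $\theta$ has distribution function $F$. The density $f$ is positive, continuously differentiable and log-concave on $[0,1]$. Thus
\[
\varphi=f'/f
\]
is continuous and nonincreasing.

\paragraph{Wishful beliefs.}

At the Bayesian posterior $\mu$, the receiver chooses an action $a$ and a belief $\eta$ to maximize
\[
\sum_{\omega}\eta(\omega)\,u(a,\omega)-\frac1\rho\,C(\eta,\mu),
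\qquad
C(\eta,\mu)=\sum_{\omega}\eta(\omega)\ln\frac{\eta(\omega)}{\mu(\omega)}.
\]
The parameter $\rho>0$ measures his wishfulness. Terms with $\eta(\omega)=0$ are zero, and the cost is infinite if $\eta$ gives weight to a state that $\mu$ rules out. Ties are broken in favor of $a=1$.

\paragraph{The sender's problem.}

Let $V(\mu)$ be the probability that the receiver takes $a=1$ at posterior $\mu$. An \emph{information policy} is a distribution $\pi$ of posteriors on $[0,1]$ with mean $\mu_0$. The sender chooses one to maximize $\int V\,\mathrm d\pi$. Throughout, we suppress the dependence of functions on $\rho$.

\subsection{Discussion of the log-concavity assumption}

A log-concave density may be flat on an interval. Define
\[
\ell=\max\{\theta\in[0,1]: f\text{ is constant on }[0,\theta]\}.
\]
For $p>0$ and small $\rho$, and only there, we will assume that
\begin{equation}\label{eq:P}
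\ell<\ell_p:=\frac13+\frac1{6p}. \tag{P}
\end{equation}
Since $\ell_p\ge1/2$, this holds unless $f$ is constant on all of $[0,1/2]$. In particular, it holds under the strict log-concavity invoked in the proof of \citet{AB}, which gives $\ell=0$. It also holds for every log-concave $f$ when $p<1/4$.

\section{Optimal policies for a wishful receiver}

\subsection{The receiver's behavior}

Each type of receiver follows a cutoff rule.

\begin{proposition}[\citealp{CL,RSS,AB}]\label{prop:cutoff}
Type $(\gamma,\theta)$ takes $a=1$ if and only if $\mu\ge m_\gamma(\theta)$, where
\[
m_0(\theta)=\frac{e^{\rho\theta}-1}{e^{\rho}-1},
\qquad
m_1(\theta)=\frac{e^{\rho\theta}-1}{D(\theta)},
\qquad
D(\theta)=e^{\rho\theta}+e^{\rho(1-\theta)}-2>0.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:cutoff}.
\end{proof}

\subsection{Rewriting the sender's objective}

We never need a formula for the inverse of $m_\gamma$. The next lemma takes its place.

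\begin{lemma}\label{lem:curv}
Each $m_\gamma$ is a smooth bijection of $[0,1]$ with $m_\gamma'>0$. Moreover $m_\gamma''=\rho k_\gamma m_\gamma'$, where
\[
k_0=1,\qquad k_1=(1-2m_1)\beta,\qquad
\beta=2+\frac{1}{1+2m_1(1-m_1)D}\in(2,3].
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:prelim}.
\end{proof}

It follows that
\[
V=(1-p)\,G_0+p\,G_1,\qquad G_\gamma=F\circ m_\gamma^{-1}.
\]
Each $G_\gamma$ is twice continuously differentiable on $[0,1]$ and increases from $0$ to $1$. Differentiating $G_\gamma(m_\gamma(\theta))=F(\theta)$ twice gives, at $\mu=m_\gamma(\theta)$,
\begin{equation}\label{eq:G}
G_\gamma'(\mu)=\frac{f(\theta)}{m_\gamma'(\theta)},
\qquad
G_\gamma''(\mu)=\frac{f(\theta)}{m_\gamma'(\theta)^2}\,\bigl(\varphi(\theta)-\rho k_\gamma(\theta)\bigr).
\end{equation}

\subsection{Main result}

\begin{definition}[Censorship]
Let $x\in[0,1]$. \emph{Upper-censorship} with threshold $x$ splits the prior into the posteriors $0$ and $x$ if $\mu_0<x$, and reveals nothing otherwise. \emph{Lower-censorship} with threshold $x$ splits the prior into $x$ and $1$ if $\mu_0>x$, and reveals nothing otherwise.
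\end{definition}

In the theorem, every optimality claim holds at all priors $\mu_0\in(0,1)$, and neither the thresholds nor the wishfulness cutoffs depend on the prior.

\begin{theorem}[Censorship reversal]\label{thm:main}
Let $p=0$ and $\tilde\rho=\max\{\varphi(0),0\}$. If $\rho<\tilde\rho$, the unique optimal policy is upper-censorship with a positive threshold. If $\rho\ge\tilde\rho$, revealing nothing is optimal, and uniquely so if $\rho>\tilde\rho$ or $f$ is strictly log-concave. No other cutoff in $[0,\infty)$ separates these two regimes.

Let $p>0$. There are cutoffs $0<\underline\rho<\bar\rho$ with the following properties.
\begin{enumerate}[(i)]
\item If $\rho\le\underline\rho$ and \eqref{eq:P} holds, the unique optimal policy is upper-censorship.
\item If $\rho\ge\bar\rho$, the unique optimal policy is lower-censorship. Its threshold lies in $(0,1/4)$ and tends to $0$ as $\rho\to\infty$.
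\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The reason for part (ii) is as follows.\footnote{In \citet{AB}, part (ii) is printed with $\underline\rho$ in place of $\bar\rho$. Their proof and their discussion show that $\bar\rho$ is meant.} When $\rho$ is large, the types with $\gamma=1$ and $\theta>1/2$ take $a=1$ only after nearly conclusive good news. The other types take it unless the news is almost conclusively bad. So $V$ is nearly constant away from the endpoints, at a level below $V(1)$. The flattest chord ending at $1$ must then be a long one. It starts near $0$, where both $G_0$ and $G_1$ are concave.

Part (i) cannot in general be obtained by showing that $V$ is S-shaped. Take $p=1$ and the strictly log-concave density with $\varphi(\theta)=-(\theta-1/2)^3$. By \eqref{eq:G}, $V''(m_1(\theta))$ has the sign of $\rho\beta(2m_1-1)-(\theta-1/2)^3$. Near $\theta=1/2$ this is the sign of $\theta-1/2$, because $m_1(1/2)=1/2$ and $m_1'>0$. Thus $V$ turns from strictly concave to strictly convex at $1/2$ for every $\rho>0$. For small $\rho$ this happens underneath the optimal chord, where it does no harm.

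Finally, the bound in \eqref{eq:P} is the best possible.

\begin{proposition}\label{prop:sharp}
Let $p>0$ and $\ell_p<\mu_0<\ell$. For all small enough $\rho$, no upper-censorship policy is optimal at the prior $\mu_0$. In particular, the conclusion of part~(i) fails for the uniform density whenever $p>1/4$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:sharp}, which also shows that the conclusion of part (i) may hold or fail when $\ell=\ell_p$.
\end{proof}

\clearpage
\appendix
\begin{center}
\LARGE\textbf{Mathematical Appendix}
\end{center}

\section{Proof of Proposition~\ref{prop:cutoff}}\label{app:cutoff}

We use the standard argument for the Gibbs variational formula \citep[Proposition~1.4.2]{DE}. Put $Z_a=\sum_\omega\mu(\omega)e^{\rho u(a,\omega)}$ and $\eta_a(\omega)=\mu(\omega)e^{\rho u(a,\omega)}/Z_a$. The receiver's objective equals $\bigl(\ln Z_a-C(\eta,\eta_a)\bigr)/\rho$. Since $C(\eta,\eta_a)\ge0$, with equality at $\eta=\eta_a$, he takes $a=1$ exactly when
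\[
Z_1-Z_0=\mu\bigl(e^{\rho(1-\theta)}-1\bigr)-(1-\mu)\,e^{(\gamma-1)\rho\theta}\bigl(e^{\rho\theta}-1\bigr)\ge0.
\]
This difference is $e^{-\rho\theta}(e^\rho-1)(\mu-m_0)$ if $\gamma=0$, and $(\mu-m_1)D$ if $\gamma=1$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Preliminaries}\label{app:prelim}

\subsubsection{Curvature of the belief cutoffs}

\begin{proof}[Proof of Lemma~\ref{lem:curv}]
Both cutoffs fix $0$ and $1$, and the claims about $m_0$ are immediate. Write $m=m_1$. We have $mD=e^{\rho\theta}-1$ and $(1-m)D=e^{\rho(1-\theta)}-1$. Hence $0\le m\le1$, $(mD)'=\rho(mD+1)$ and $D'=\rho(2m-1)D$. Solving for $m'$ and differentiating once more,
\begin{equation}\label{eq:ode}
m'=\rho\Bigl(2m(1-m)+\frac1D\Bigr)>0,
\qquad
m''=\rho(1-2m)\Bigl(2m'+\frac\rho D\Bigr).
\end{equation}
Dividing the second equation by the first gives $m''/m'=\rho k_1$.
\end{proof}

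\subsubsection{A chord test}

The slopes of the chords of $V$ that start at $0$ or end at $1$ are
\[
R(\mu)=\frac{V(\mu)-V(0)}{\mu},
\qquad
S(\mu)=\frac{V(1)-V(\mu)}{1-\mu}.
\]
We extend both to $[0,1]$ by continuity. The next two lemmas hold for any twice continuously differentiable $V$. Strict concavity on a single point is a vacuous requirement.

\begin{lemma}\label{lem:chord}
If $x$ is the smallest maximizer of $R$ and $V$ is strictly concave on $[x,1]$, then upper-censorship with threshold $x$ is uniquely optimal. If $x$ is the largest minimizer of $S$ and $V$ is strictly concave on $[0,x]$, then lower-censorship with threshold $x$ is uniquely optimal.
\end{lemma}

\begin{proof}
The second claim is the first applied to $\mu\mapsto V(1-\mu)$. For the first, let $\bar V$ be obtained from $V$ by replacing it with its chord on $[0,x]$. By the choice of $x$ we have $\bar V\ge V$, with strict inequality exactly on $(0,x)$. If $0<x<1$, the condition $R'(x)=0$ reads $V'(x)=R(x)$, so $\bar V$ has no kink. In all cases, then, $\bar V$ is differentiable and concave, and every policy satisfies
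\[
\int V\,\mathrm d\pi\le\int\bar V\,\mathrm d\pi\le\bar V(\mu_0).
\]
The first inequality is tight exactly when $\pi$ puts no mass on $(0,x)$. The second is tight exactly when $\pi$ is concentrated where $\bar V$ meets its tangent at $\mu_0$. That set is $[0,x]$ if $\mu_0\le x$, and $\{\mu_0\}$ otherwise. Upper-censorship with threshold $x$ is the one policy that meets both requirements.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $h$ be continuous on $[0,1]$ with $h(0)>0$, and suppose that $h$ stays negative once it is negative. If $V''$ is uniformly close enough to $h$, then upper-censorship with a positive threshold is uniquely optimal.
\end{lemma}

\begin{proof}
Let $[0,c]$ be the set where $h\ge0$. The continuous function $\mu\mapsto\int_0^1 t\,h(t\mu)\,\mathrm dt$ is positive on $[0,c]$. Take $b$ slightly above $c$ if $c<1$, and $b=1$ otherwise. Then this function is positive on $[0,b]$, and either $b=1$ or $h<0$ on $[b,1]$. By compactness, both statements remain true with $V''$ in place of $h$ when the two are close enough. Since $R(\mu)=\int_0^1V'(t\mu)\,\mathrm dt$, the first statement says that $R'>0$ on $[0,b]$. So every maximizer of $R$ lies in $[b,1]$, where $V$ is strictly concave, and Lemma~\ref{lem:chord} applies.
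\end{proof}

\subsection{The proof}

\paragraph{The case $p=0$.}

By \eqref{eq:G}, $V''(m_0(\theta))$ has the sign of the nonincreasing function $\varphi(\theta)-\rho$. If $\rho<\tilde\rho$, apply Lemma~\ref{lem:stable} with $h=V''$. If $\rho\ge\tilde\rho$, then $V$ is concave, and strictly so if $\rho>\tilde\rho$ or $\varphi$ is strictly decreasing. Jensen's inequality then gives the claim. The two regimes exclude each other, because in the first one revealing nothing is suboptimal at priors below the threshold. Hence the cutoff is unique.

\paragraph{The case $p>0$ with small $\rho$.}

Lemma~\ref{lem:curv} gives $|(\ln m_\gamma')'|\le3\rho$, and $m_\gamma'=1$ somewhere by the mean value theorem. So $e^{-3\rho}\le m_\gamma'\le e^{3\rho}$. As $\rho\to0$, therefore, $m_\gamma'\to1$ and $m_\gamma^{-1}(\mu)\to\mu$ uniformly, and \eqref{eq:G} shows that $V''\to f'$ uniformly. If $f'(0)>0$, part (i) follows from Lemma~\ref{lem:stable} with $h=f'$.

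If $f'(0)\le0$, then $\varphi\le0$ everywhere and $\varphi<0$ on $(\ell,1]$. Use \eqref{eq:G} to write $V''=N+\rho K$, where $N\le0$ collects the two terms containing $\varphi$. As $\rho\to0$ we have $D\to0$ and $\beta\to3$ uniformly, so
\begin{equation}\label{eq:K}
K(\mu)\longrightarrow-f(\mu)\bigl(1-p+3p(1-2\mu)\bigr)=6p\,f(\mu)\,(\mu-\ell_p)
\quad\text{uniformly.}
\end{equation}
By \eqref{eq:P} we can fix $b\in(\ell,\ell_p)$. For small $\rho$, $V''$ is negative at all $\mu\le b$ by \eqref{eq:K}, and at all $\mu\ge b$ because $V''\to f'$. So $V$ is strictly concave. The unique optimum is to reveal nothing, which is upper-censorship with threshold $0$.

\paragraph{The case $p>0$ with large $\rho$.}

Let $\rho>\max|\varphi|$. By Lemma~\ref{lem:curv}, $k_0=1$, while $k_1\ge1$ where $m_1\le1/4$ and $k_1\le-1$ where $m_1\ge3/4$. So \eqref{eq:G} shows that $V$ is strictly concave on $[0,1/4]$ and that $G_1$ is convex on $[3/4,1]$.

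Put $q=p\,(1-F(1/2))\in(0,1)$, and fix any $\varepsilon$ with $0<\varepsilon\le\min\{1/4,\,1-q\}$. For $\varepsilon\le\mu<1$,
\begin{equation}\label{eq:S}
S(\mu)\ \ge\ p\,\frac{1-G_1(\mu)}{1-\mu}\ \ge\ p\,\frac{1-G_1(3/4)}{1-\varepsilon}.
\end{equation}
The second inequality holds for $\mu\le3/4$ because $G_1$ is increasing. It persists beyond $3/4$ because the middle quotient is nondecreasing there, by convexity. By continuity, the bound also holds for $S(1)$.

Now let $\rho\to\infty$. Then $m_0(\theta)\to0$ for $\theta<1$, while $m_1(\theta)$ tends to $0$ for $\theta<1/2$ and to $1$ for $\theta>1/2$. As the cutoffs are increasing, $G_0(\mu)\to1$ and $G_1(\mu)\to F(1/2)$ for each $\mu\in(0,1)$. So the right side of \eqref{eq:S} tends to $q/(1-\varepsilon)$, whereas
\[
S(\varepsilon/2)\longrightarrow\frac{q}{1-\varepsilon/2}<\frac{q}{1-\varepsilon}\le1=S(0).
\]
For all large $\rho$, every minimizer of $S$ therefore lies in $(0,\varepsilon)$. Since $V$ is strictly concave on $[0,\varepsilon]$, Lemma~\ref{lem:chord} shows that lower-censorship with a threshold in $(0,\varepsilon)$ is uniquely optimal. One choice of $\varepsilon$ gives $\bar\rho$, which we may take above $\underline\rho$. As $\varepsilon$ can be arbitrarily small, the threshold tends to $0$. \qed

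\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Since $\ell>0$, we have $\varphi(0)=0$, and $f$ is nonincreasing. For small $\rho$, both $m_0^{-1}(\mu_0)$ and $m_1^{-1}(\mu_0)$ are below $\ell$. Then $N(\mu_0)=0$, and \eqref{eq:K} gives $V''(\mu_0)>0$ for small $\rho$. A small symmetric split of the prior thus beats revealing nothing.

It remains to rule out a split into $0$ and some $x>\mu_0$. For $0<\theta<1$ we have $m_\gamma'(\theta)>m_\gamma'(0)$. This is clear for $\gamma=0$. For $\gamma=1$ it follows from \eqref{eq:ode}, because $D$ is convex with $D(0)=D(1)$. As $f$ is nonincreasing, \eqref{eq:G} gives $V'<V'(0)$ on $(0,1)$, so $R(x)<R(0)$. Choose $y\in(0,\mu_0)$ with $R(y)>R(x)$. At $\mu_0$, the chord of $V$ over $[y,x]$ lies strictly above the chord over $[0,x]$. Splitting the prior into $y$ and $x$ is therefore strictly better. \qed

\paragraph{The boundary case.}

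Take $p=1$ and $\varphi(\theta)=-\max\{\theta-1/2,0\}^n$, so that $\ell=\ell_p=1/2$. Then $V''<0$ on $[0,1/2)$. For $\theta>1/2$, $V''(m_1(\theta))$ has the sign of
\[
\rho\beta(2m_1-1)-(\theta-1/2)^n,
\]
and $(2m_1-1)/(\theta-1/2)$ lies between $2e^{-3\rho}$ and $2e^{3\rho}$. If $n=1$, the expression is negative for small $\rho$, so $V$ is strictly concave and the conclusion of part (i) holds. If $n=2$, then $V''>0$ just to the right of $1/2$ for every $\rho$. The argument above then shows that no upper-censorship policy is optimal at those priors.

\end{document}
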